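\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}

\title{Discrete minimizers of Moment Constrained Optimal Transport problems: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract: }
The Moment Constrained Optimal Transport (MCOT) problem prescribes only $N$ moments of each of two marginal laws. The main theorem of Alfonsi, Coyaud, Ehrlacher and Lombardi states that, under one further moment bound, it has a minimizer with at most $2N+2$ atoms. We give a short proof whose only tools are Fubini's theorem, linear dependence and the Bolzano--Weierstrass theorem. It uses no topology on measures, no separation of convex sets and no extreme points, and it does not assume Tchakaloff's theorem. Two clauses of the statement on arXiv are false as printed, namely attainment on arbitrary $G_\delta$-sets and the location of the atoms. We give counterexamples and prove the theorem with these two clauses corrected. We also show that the bound $2N+2$ is optimal.

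\section{Introduction}

This note concerns the relaxation of optimal transport introduced by Alfonsi, Coyaud, Ehrlacher and Lombardi~\cite{ACEL}. Given probability measures $\mu$ and $\nu$, a cost $c\ge0$ and test functions $\phi_m,\psi_m$, $1\le m\le N$, one minimizes $\int c\,\dd\pi$ over the probability measures $\pi$ such that
\[
\int\phi_m(x)\,\dd\pi=\int\phi_m\,\dd\mu,\qquad
\int\psi_m(y)\,\dd\pi=\int\psi_m\,\dd\nu,\qquad
\int\Theta\,\dd\pi\le A,
\]
where $\Theta$ tends to infinity faster than the test functions. The main result of that paper, \cite[Theorem~3.1]{ACEL}, says that for large $A$ the infimum is finite and is attained by a measure with at most $2N+2$ atoms. It is the basis of the particle methods of~\cite{ACEL,ACE}. Throughout, our references to~\cite{ACEL} and our comments on it concern the arXiv text of May 2019.

\medskip

The proofs known to us first find a minimizer in a space of measures and then make it discrete. In~\cite{ACEL}, the first stage uses Prokhorov's theorem, Skorokhod's representation theorem, uniform integrability and Fatou's lemma. The second stage, like the finiteness of the infimum, comes from the Richter--Tchakaloff theorem~\cite{Richter,Rogosinski,BT}. The proof of that theorem in~\cite{BT} relies in turn on supporting hyperplanes, relative interiors and Carath\'eodory's theorem.

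The shortest treatment we know is that of De Pascale, Nenna and Pinheiro~\cite[Section~2]{DNP}, who work on Polish spaces with bounded test functions and assume that the infimum is finite. They obtain a minimizer by narrow compactness. They then use either the Richter--Tchakaloff theorem, which costs one extra atom, or the Krein--Milman theorem together with a description of extreme points as in~\cite{Winkler,Pinelis}. Henrion, Kru\v{z}\'ik and Weis~\cite{HKW} have recently simplified the theory of these extreme points. Their reduction of the infimum to discrete measures also starts from the Richter--Tchakaloff theorem.

\medskip

Our proof makes every competitor discrete before taking any limit. It rests on an explicit identity, which writes a probability measure as a mixture of two-point measures that all satisfy one given moment constraint. The mixing measure is again a probability measure, and it has one constraint fewer to satisfy. After the last constraint has been removed in this way, it suffices to pick a point where the cost does not exceed its mean. Linear dependence brings the number of atoms down to $2N+2$. A minimizing sequence then consists of $2N+2$ sequences of points and weights, and a one-line estimate disposes of the points that escape.

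The ingredients are classical. The two-point identity is the randomization used in the Skorokhod embedding, see e.g.~\cite[Chapter~14]{Kallenberg}. Removing a constraint by pairing its positive and negative values is the principle of Fourier--Motzkin elimination. The removal of surplus atoms is Carath\'eodory's argument~\cite[Section~17]{Rockafellar}, and passing to the limit atom by atom is a familiar device for moment problems and convex envelopes. The statement of Lemma~\ref{lem:quad} below is a known form of the theorem of Richter and Rogosinski, see~\cite{Shapiro,HKW}. Our contribution is its proof by iteration of the two-point identity, which we have not seen elsewhere, and the resulting proof of the MCOT theorem from first principles.

\medskip

The statement of \cite[Theorem~3.1]{ACEL} cannot be proved word for word, because two of its clauses are false (Example~\ref{ex:false}).
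\begin{itemize}
\item It asserts attainment when the state spaces are arbitrary $G_\delta$-sets, and this already fails for open sets. We prove attainment for closed state spaces, and more generally whenever the sublevel sets of the cost are closed in the ambient Euclidean space.
\item It asserts that the atoms can be taken in $\Sigma_\mu\times\Sigma_\nu$ for any Borel sets $\Sigma_\mu,\Sigma_\nu$ carrying $\mu,\nu$. However, finitely many moments do not confine a minimizer to this set. We therefore allow the set to be imposed as a constraint.
\end{itemize}
The finiteness of the infimum and the reduction to $2N+2$ atoms are proved under the original hypotheses, with no change.

\medskip

Section~\ref{sec:prel} sets the notation and proves the quadrature lemma. Section~\ref{sec:main} contains the theorem, its proof, the examples, and the multimarginal and martingale versions.

\section{Preliminaries}\label{sec:prel}

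\subsection{The problem and its notation}

We write $\pi(g)=\int g\,\dd\pi$. Let $\cX\subset\R^{d_x}$ and $\cY\subset\R^{d_y}$ be Borel sets, for instance $G_\delta$-sets. Let $\mu\in\cP(\cX)$, $\nu\in\cP(\cY)$, and let $c:\cX\times\cY\to[0,+\infty]$ be lower semi-continuous (l.s.c.). We fix $N\ge1$ and real-valued test functions $\phi_1,\dots,\phi_N$ and $\psi_1,\dots,\psi_N$, integrable for $\mu$ and $\nu$ respectively, and we set
\begin{align*}
\Lambda(x,y)&=\big(1,\phi_1(x),\dots,\phi_N(x),\psi_1(y),\dots,\psi_N(y)\big),\\
b&=\big(1,\mu(\phi_1),\dots,\mu(\phi_N),\nu(\psi_1),\dots,\nu(\psi_N)\big).
\end{align*}
For a Borel set $S\subset\cX\times\cY$, let
\[
\Pi^N(S)=\big\{\pi\in\cP(S):\ \pi(|\Lambda|)<\infty,\ \pi(\Lambda)=b\big\},
\]
where $|\Lambda|$ is the maximum of the absolute values of the coordinates. The choice $S=\cX\times\cY$ gives the constraints of~\cite{ACEL}. The choice $S=\Sigma_\mu\times\Sigma_\nu$ also prescribes where the mass lies.

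\subsection{A quadrature lemma}

\begin{lemma}\label{lem:quad}
Let $(\Omega,\mathcal F,\pi)$ be a probability space, let $n\ge0$, and let $f_0,\dots,f_n:\Omega\to\R$ be integrable. There is a convex combination $\eta$ of at most $n+1$ Dirac masses on $\Omega$ such that
\begin{equation}\label{eq:quad}
\eta(f_0)\le\pi(f_0)\qquad\text{and}\qquad\eta(f_i)=\pi(f_i)\quad\text{for }1\le i\le n.
\end{equation}
\end{lemma}

\begin{proof}
We first find a finite convex combination satisfying~\eqref{eq:quad}. We argue by induction on $n$, for all probability spaces at once. For $n=0$, take the Dirac mass at a point where $f_0\le\pi(f_0)$.

For $n\ge1$, put $h=f_n-\pi(f_n)$ and $a=\pi(h^+)=\pi(h^-)$. If $a=0$, apply the induction hypothesis to $f_0,\dots,f_{n-1}$ on the set $\{h=0\}$, which has full measure. If $a>0$, define for $(u,v)\in\Omega'=\{h\ge0\}\times\{h<0\}$
\[
\rho_{u,v}=\frac{h(u)\,\delta_v-h(v)\,\delta_u}{h(u)-h(v)},
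\qquad
\dd\pi'(u,v)=\frac{h(u)-h(v)}{a}\,\dd\pi(u)\,\dd\pi(v).
\]
Each $\rho_{u,v}$ is a probability measure with $\rho_{u,v}(h)=0$. For any $\pi$-integrable $g$, Fubini's theorem shows that $(u,v)\mapsto\rho_{u,v}(g)$ is $\pi'$-integrable and that
\begin{equation}\label{eq:mix}
\begin{split}
\int_{\Omega'}\rho_{u,v}(g)\,\dd\pi'(u,v)
&=\frac1a\int_{\Omega'}\big(h(u)g(v)-h(v)g(u)\big)\,\dd\pi(u)\,\dd\pi(v)\\
&=\int_{\{h<0\}}g\,\dd\pi+\int_{\{h\ge0\}}g\,\dd\pi=\pi(g).
\end{split}
\end{equation}
Taking $g=1$ shows that $\pi'$ is a probability measure. The induction hypothesis, applied on $(\Omega',\pi')$ to the functions $(u,v)\mapsto\rho_{u,v}(f_i)$ with $0\le i<n$, gives a finite convex combination $\sum_jq_j\delta_{(u_j,v_j)}$. Then $\eta=\sum_jq_j\rho_{u_j,v_j}$ satisfies the conditions on $f_0,\dots,f_{n-1}$ by~\eqref{eq:mix}, and the condition on $f_n$ because $\eta(h)=0$.

Now choose a convex combination $\eta=\sum_{k=1}^Kp_k\delta_{z_k}$ satisfying~\eqref{eq:quad} with $K$ minimal. If $K>n+1$, the $n+1$ equations
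\[
\sum_k\alpha_k=0,\qquad\sum_k\alpha_kf_i(z_k)=0\quad(1\le i\le n)
\]
have a solution $\alpha\ne0$. Changing its sign if necessary, we may assume that $\sum_k\alpha_kf_0(z_k)\ge0$. Some $\alpha_k$ is positive, so we can set $t=\min\{p_k/\alpha_k:\alpha_k>0\}$. The weights $p_k-t\alpha_k$ are non-negative, sum to one and still satisfy~\eqref{eq:quad}. One of them is zero, which contradicts the minimality of $K$.
\end{proof}

\subsection{Admissible test functions}

\begin{definition}
The test functions are \emph{admissible on $S$} if $\gamma(c)<\infty$ for some $\gamma\in\Pi^N(S)$.
\end{definition}

For $S=\cX\times\cY$ this is \cite[Definition~2.1]{ACEL}. If $\mu(\Sigma_\mu)=\nu(\Sigma_\nu)=1$, admissibility on $S=\Sigma_\mu\times\Sigma_\nu$ holds as soon as some coupling of $\mu$ and $\nu$ has finite cost, since every coupling is carried by $S$. It also holds when $c$ is finite-valued, by Lemma~\ref{lem:quad} applied to $\mu\otimes\nu$ on $S$, with $f_0=0$ and the $2N$ test functions.

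\section{Discrete minimizers of MCOT problems}\label{sec:main}

\subsection{The two-marginal case}

\begin{theorem}\label{thm:main}
Let $S\subset\cX\times\cY$ be a Borel set on which the test functions are admissible. Assume the following.
\begin{enumerate}
\item The test functions are continuous.
\item There are non-decreasing continuous functions $\theta_\mu,\theta_\nu:\R_+\to\R_+$ tending to $+\infty$ at infinity, and constants $C>0$ and $0<s<1$, such that for all $m$, $x$ and $y$,
\[
|\phi_m(x)|\le C\big(1+\theta_\mu(|x|)\big)^s,\qquad
|\psi_m(y)|\le C\big(1+\theta_\nu(|y|)\big)^s.
\]
\end{enumerate}
Put $\Theta(x,y)=\theta_\mu(|x|)+\theta_\nu(|y|)$ and, for $A>0$,
\[
\Pi^N_A(S)=\{\pi\in\Pi^N(S):\pi(\Theta)\le A\},\qquad
I^N_A(S)=\inf_{\pi\in\Pi^N_A(S)}\pi(c).
\]
\begin{enumerate}
\item[(a)] There is $A_0>0$ such that $I^N_A(S)<\infty$ for all $A\ge A_0$.
\item[(b)] Let $\pi\in\Pi^N_A(S)$ have finite cost, and let $E\subset S$ be a Borel set with $\pi(E)=1$. Then some $\eta\in\Pi^N_A(S)$, carried by at most $2N+2$ points of $E$, satisfies $\eta(c)\le\pi(c)$.
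\item[(c)] Suppose that
\begin{equation}\label{eq:closed}
\{z\in S:c(z)\le R\}\ \text{ is closed in }\R^{d_x+d_y}\text{ for every }R\in\R_+,
\end{equation}
which is automatic if $S$ is closed in $\R^{d_x+d_y}$. Whenever $I^N_A(S)$ is finite, and in particular for all $A\ge A_0$, it is attained by a measure $\sum_{k=1}^Kp_k\delta_{(x_k,y_k)}$ with $1\le K\le2N+2$, $p_k\ge0$ and $(x_k,y_k)\in S$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $S=\cX\times\cY$, the minimization problem and the standing assumptions are those of \cite[Theorem~3.1]{ACEL}. For $S=\Sigma_\mu\times\Sigma_\nu$ with closed factors, (c) gives a minimizer of the confined problem with $x_k\in\Sigma_\mu$ and $y_k\in\Sigma_\nu$. For the unconfined problem and arbitrary Borel sets $\Sigma_\mu,\Sigma_\nu$, (b) shows that the printed conclusion holds exactly when some minimizer is carried by $\Sigma_\mu\times\Sigma_\nu$.
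\end{remark}

\begin{remark}
The last step of the proof in~\cite{ACEL} applies Tchakaloff's theorem to $(\Lambda,c)$, which need not preserve the constraint $\pi(\Theta)\le A$. Applying it to $(\Lambda,\Theta,c)$ repairs this but gives $2N+3$ atoms. Lemma~\ref{lem:quad} yields the announced $2N+2$ because it asks only for an inequality on the cost.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Take $\gamma\in\Pi^N(S)$ with finite cost. Apply Lemma~\ref{lem:quad} to $\gamma$ on $S\cap\{c<\infty\}$, with $f_0=c$ and the $2N$ test functions. We get $\eta\in\Pi^N(S)$ with finite cost and finite support, and we take $A_0=1+\eta(\Theta)$.

\smallskip

(b) Apply Lemma~\ref{lem:quad} to $\pi$ on $E\cap\{c<\infty\}$, with $f_0=c$, the $2N$ test functions and $f_{2N+1}=\Theta$.

\smallskip

(c) Put $w=1+\Theta+c$. Increasing $C$ if necessary, we have $|\Lambda|\le Cw^s$. The sets $\{z\in S:w(z)\le R\}$ are compact: they are bounded because $\Theta$ tends to infinity, and closed by~\eqref{eq:closed} because $w$ is l.s.c. By (b), there is a minimizing sequence
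\[
\eta_l=\sum_{k=1}^{2N+2}p^l_k\,\delta_{z^l_k},\qquad p^l_k\ge0,\quad z^l_k\in S\cap\{c<\infty\},
\]
and $B=\sup_l\eta_l(w)$ is finite. After extracting a subsequence, each $p^l_k$ converges to some $p_k$, and for each $k$ either $z^l_k$ converges to a point $z_k\in S\cap\{c<\infty\}$, or $w(z^l_k)\to\infty$. Let $J$ be the set of indices of the first kind, and put $\eta=\sum_{k\in J}p_k\delta_{z_k}$. For $k\notin J$,
\[
p^l_k\,|\Lambda(z^l_k)|\le C\,p^l_k\,w(z^l_k)^s\le CB\,w(z^l_k)^{s-1}\longrightarrow0 .
\]
Since $\Lambda$ is continuous, it follows that $\eta(\Lambda)=\lim_l\eta_l(\Lambda)=b$. The first coordinate of this identity says that $\eta$ is a probability measure. Finally, $\Theta$ and $c$ are non-negative and l.s.c., so dropping the terms with $k\notin J$ gives
\[
\eta(\Theta)\le\liminf_l\eta_l(\Theta)\le A,\qquad
\eta(c)\le\liminf_l\eta_l(c)=I^N_A(S).
\]
Hence $\eta$ is a minimizer with at most $2N+2$ atoms.
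\end{proof}

The first example shows that both corrections to the printed statement are needed.

\begin{example}\label{ex:false}
Take $N=1$, $\phi_1(x)=x$, $\psi_1(y)=y$ and
\[
\mu=\nu=\tfrac12(\delta_{-1}+\delta_1),\qquad c(x,y)=x^2+y^2,\qquad\theta_\mu(r)=\theta_\nu(r)=r^2.
\]
In both cases below we take $S=\cX\times\cY$ and any $A>0$. All the hypotheses of \cite[Theorem~3.1]{ACEL} hold, with $C=1$ and $s=1/2$.
\begin{itemize}
\item Let $\cX=\cY=\R\setminus\{0\}$, which is open and hence a $G_\delta$-set. For small $t>0$, the measure $\frac12(\delta_{(t,t)}+\delta_{(-t,-t)})$ satisfies the constraints and has cost $2t^2$. The infimum is therefore $0$. It is not attained, since $c>0$ on $\cX\times\cY$.
\item Let $\cX=\cY=\R$ and $\Sigma_\mu=\Sigma_\nu=\{-1,1\}$. The only minimizer is $\delta_{(0,0)}$, whose atom is not in $\Sigma_\mu\times\Sigma_\nu$.
\end{itemize}
\end{example}

The second example shows that the bound $2N+2$ cannot be lowered for any $N$, however large $A_0$ is chosen.

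\begin{example}
Let $\cX=\{x\in\mathbb Z:x\le N\}$, $\cY=\{0,\dots,N\}$ and $S=\cX\times\cY$. Take $\phi_m=\psi_m=\mathbf 1_{\{m\}}$, $\theta_\mu(r)=\theta_\nu(r)=r$, and
\[
\mu=\nu=\frac34\,\delta_0+\frac1{4N}\sum_{m=1}^N\delta_m,\qquad
c(x,y)=\begin{cases}2^x&\text{if }xy=0,\\+\infty&\text{otherwise.}\end{cases}
\]
The measures of finite cost in $\Pi^N(S)$ are those that give mass $1/(4N)$ to each of the $2N$ points $(m,0)$ and $(0,m)$, and spread the remaining mass $1/2$ over the points $(-j,0)$, $j\ge0$. All the assumptions of Theorem~\ref{thm:main} hold, including~\eqref{eq:closed}.

If such a measure $\pi\in\Pi^N_A(S)$ has fewer than $2N+2$ atoms, it charges a single point $(-j,0)$, and $\pi(\Theta)=(N+1)/4+j/2$. When $4A$ is not an integer, this forces $\pi(\Theta)<A$. Moving a small mass from $(-j,0)$ to $(-j-1,0)$ then preserves the constraints and lowers the cost. Thus, for every $A\ge A_0$ with $4A\notin\mathbb Z$, all minimizers have at least $2N+2$ atoms.
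\end{example}

\subsection{Multimarginal and martingale problems}

The proof of Theorem~\ref{thm:main} never uses the product structure of $\cX\times\cY$. It therefore gives the following statement.

\begin{proposition}\label{prop:general}
Let $S\subset\R^D$ be closed, let $c:S\to[0,+\infty]$ be l.s.c., and let $\Theta:\R^D\to\R_+$ be continuous and tend to $+\infty$ at infinity. Let $F:S\to\R^n$ be continuous, with $|F|\le C(1+\Theta)^s$ for some $C>0$ and $0<s<1$. Let $\gamma\in\cP(S)$ satisfy $\gamma(|F|+c)<\infty$. Then, for all large enough $A$,
\[
\inf\big\{\pi(c):\ \pi\in\cP(S),\ \pi(\Theta)\le A,\ \pi(F)=\gamma(F)\big\}
\]
is finite and is attained by a measure carried by at most $n+2$ points.
\end{proposition}

\begin{proof}
In the proof of Theorem~\ref{thm:main}, take $\Lambda=(1,F)$ and $b=\gamma(\Lambda)$, and replace the $2N$ test functions by the $n$ coordinates of $F$.
\end{proof}

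On closed state spaces, this covers the three relaxed problems of \cite[Section~3.3]{ACEL}.
\begin{itemize}
\item For $M$ marginals with $N_1,\dots,N_M$ test functions, the coordinates of $F$ are the functions $\phi^i_m(x_i)$. We get at most $N_1+\dots+N_M+2$ atoms.
\item For the symmetric problem with averaged constraints, they are the $N$ functions $\frac1M\sum_{i=1}^M\phi_m(x_i)$. We get at most $N+2$ atoms, for any $M$.
\item For the martingale problem on $\R^d\times\R^d$, they are the $2N$ test functions and the coordinates of the $N'$ vector-valued functions $y\,\chi_l(x)$. We get at most $2N+dN'+2$ atoms. This agrees with the count in~\cite{ACEL} for $d=1$; in dimension $d$, each martingale constraint consists of $d$ scalar equations.
\end{itemize}

\end{document}
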